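\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage{fullpage}

\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{Def}{Definition}

\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\aff}{aff}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pf}{\noindent\textit{Proof:}\ }
\newcommand{\epf}{~~$\Box$\medskip}

\begin{document}
\pagestyle{plain}

\title{Nearest Neighbor Search Among Low-Dimensional Polyhedra in Near-Linear Space Via Random Linear Projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper studies approximate nearest neighbor search among $n$ flats, simplices, or other simple polyhedra of dimension at most $k$ in a normed space of high dimension, when each query is such a polyhedron of dimension at most $\ell$. Set $p=(k+1)(\ell+1)$. It is shown that every data structure for \emph{points} with query exponent $\rho>1-1/p$ yields one for polyhedra with the same query exponent, the same space exponent, and nearly the same approximation factor. In Euclidean space this gives $c$-approximate search in near-linear space with any query exponent above $\max\{(2c^2-1)/c^4,\,1-1/p\}$. The first term is the best known exponent for points. When $k=0$ or $\ell=0$, the second is the best known exponent for exact point--hyperplane incidence in $\R^p$. The result improves the bound of Mulzer, Nguyen, Seiferth and Stein for flat queries, in which these two costs compound, and it also covers flats and simplices as data.
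\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}
\label{sec:Intro}

In this paper we give a space-efficient method for nearest neighbor search when the stored objects and the queries are low-dimensional polyhedra in a space of high dimension. Such objects arise when data is modeled up to a few linear degrees of freedom. Images under varying illumination are represented by subspaces \cite{BHZ}, the tangent distance between two patterns is a distance between flats \cite{SLD}, and a triangulated surface is a union of simplices.

More precisely, we are given convex polyhedra $P_1,\dots,P_n\subset\R^D$ of dimension at most $k$, each with a bounded number of facets. A query is a polyhedron $Q$ of the same kind, of dimension at most $\ell$. We must return an index $i$ for which the distance from $P_i$ to $Q$ is within a factor $c$ of the smallest such distance. The numbers $k$ and $\ell$ are fixed, while $n$ and $D$ are large. We are mainly interested in structures whose size is nearly linear in $n$.

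Two older problems limit what can be expected. The first is the case of points, $k=\ell=0$. In Euclidean space, the best published structure of near-linear size answers queries in time about $n^{\rho}$, with $\rho=(2c^2-1)/c^4$ \cite{ALRW}. The second is exact. Any multiplicative approximation detects a distance of zero, so a structure for $\ell$-flat queries decides whether a hyperplane in $\R^{\ell+1}$ contains one of $n$ points. With near-linear space, the best published exponent for that task is the $\ell/(\ell+1)$ of partition trees \cite{Mat,Chan}. The same obstacle applies, by duality, to point queries among flats.

One line of work has treated flats as queries and points as data. Andoni, Indyk, Krauthgamer and Nguyen \cite{AIKN} answered $(1+\epsilon)$-approximate line queries in time $D^3n^{1/2+\delta}$ with space $D^2n^{O(1/\epsilon^2+1/\delta^2)}$. Mulzer, Nguyen, Seiferth and Stein \cite{MNSS} treated every $\ell$ and reached near-linear space. Theirs is the earlier work closest to ours. From a Euclidean point structure with space $n^{1+\sigma}$ and query time $n^\rho$ they obtain, up to factors polynomial in $D$ and $\log n$,
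\begin{equation}
\textrm{space }~n^{1+\sigma\ell/(\ell+1-\rho)}\qquad\textrm{and query time }~n^{\ell/(\ell+1-\rho)+\delta}
\label{equ:MNSS}
\end{equation}
for any $\delta>0$. For $0<\rho<1$ this query exponent is strictly larger than both $\rho$ and $\ell/(\ell+1)$. It is natural to ask whether the two obstacles must compound in this way.

Another line of work has treated flats as data and points as queries. Magen \cite{Magen} obtained fast queries with quasi-polynomial space. Mahabadi \cite{Mah} obtained polynomial space for lines, with a large exponent (see the discussion in \cite{HIMa}). Cutting the data into groups brings the latter space down to $n^{1+\delta}$, but the query exponent then tends to $1$ with $\delta$. Space--time tradeoffs for flats \cite{ARS} and structures for segments \cite{AM} are known when $D$ is a constant. In high dimension we know of no published structure of near-linear size, with query exponent bounded away from $1$, even for point queries among lines.

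We show that the two obstacles do not compound. The query exponent is their maximum. This holds for polyhedral data, for polyhedral queries, and for both at once. It also holds in every normed space, with the point structure used as a black box.

\subsection{Methods and Results}
\label{sec:Methods}

Our starting point is the decoder of Iwen and Maggioni \cite{IM} for compressed sensing on piecewise linear models. They observe that a random matrix with few rows is well conditioned on the local subspaces of such a model. A nearest neighbor search among points can then select a subspace, and a small least squares problem recovers a vector in it from its measurements \cite[Algorithm~1, Lemmas~4 and~5]{IM}. We use the same two steps in the opposite order. The least squares problems are solved in advance, and the nearest neighbor search runs over their solutions.

Let $y-x$ be the shortest vector from $P_i$ to $Q$. Suppose that a stored subspace $W$ of constant dimension is not much farther from $y$ than $x$ is, and let $\Pi$ be the orthogonal projection onto $W$. Write
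$$y-x~=~(y-\Pi y)~-~(x-\Pi y).$$
Both terms are short. The first lies in a subspace of dimension at most $\ell+1$ which does not depend on $i$. The second lies in $\spn(W\cup P_i)$, which does not depend on the query, and so it is determined by a constant number of random measurements. After scaling and rounding, these measurements take few values. For each value we reconstruct one vector per polyhedron and store the results in a point structure. A query guesses the measurements and the first term. It discards the polyhedra for which the guess is wrong, and runs a point query on the rest.

Two observations make this efficient. First, the guess can be checked one measurement at a time, and each check is a range query in dimension $p=(k+1)(\ell+1)$. Second, the span of a random sample of constant size is a suitable $W$ for most of the polyhedra, and the exceptions are caught by one more range query in dimension $p$.

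Roughly speaking, our first result says that a point structure with space $n^{1+\sigma}$ and query time $n^\rho$ gives a structure for polyhedra with
$$\textrm{space }~n^{1+\sigma}\qquad\textrm{and query time }~n^{\max\{\rho,\,1-1/p\}+\delta}.$$
The term $\delta$ is not needed when $\rho>1-1/p$. The second result specializes this to Euclidean space, where $O(\log n)$ linear measurements of the query suffice. For example, with $c=2$ and near-linear space, the exponent for line queries among points falls from $16/25$ to $1/2$. For plane queries it falls from $32/41$ to $2/3$. Point queries among lines or segments have exponent $1/2$, and among planes or triangles $2/3$.

Several ingredients come from elsewhere. Low-dimensional projections and partition trees that carry point structures were used in \cite{AIKN,MNSS}. Splitting a predicate into tests with few parameters each is a standard device in range searching (see, e.g., \cite{AAEKS}). Lemma~\ref{lem:Span} rests on a maximum volume basis, as in barycentric spanners \cite{AK} and in \cite{MNSS}. Our two sampling arguments are of Clarkson's type \cite{Cla,GW}.

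The paper is organized as follows. Section~\ref{sec:Setup} fixes notation, states the main results, and describes the measurement matrices. Section~\ref{sec:Alg} presents the search algorithm and proves it correct under assumptions on these matrices. Section~\ref{sec:Bounds} bounds the failure probability, the space, and the query time. Three standard lemmas are proven in Appendix~\ref{app:Proofs}.

\section{Notation and Setup}
\label{sec:Setup}

We write $|\cdot|$ for the Euclidean norm and $\dist$ for Euclidean distance. The search problem is posed in a norm $\|\cdot\|$ on $\R^D$ satisfying
$$|x|/\chi~\leq~\|x\|~\leq~|x|$$
for a known $\chi\geq1$. By John's theorem, every norm has $\chi\leq\sqrt D$ in suitable coordinates.

A \textit{$k$-piece} is the image, under an affine map $\R^k\to\R^D$, of a nonempty polyhedron given by at most $b$ linear inequalities. Flats, rays, segments and simplices are pieces. For $k$-pieces $P_1,\dots,P_n$ and an $\ell$-piece $Q$ we set
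$$d(P_i,Q)=\min_{x\in P_i,\,y\in Q}\|y-x\|,\qquad d_{\rm opt}=\min_i d(P_i,Q).$$
The minima are attained because $Q-P_i$ is a polyhedron. The \textit{direction space} of a piece is the linear subspace parallel to its affine hull.

Throughout, $n\geq3$, $k+\ell\geq1$, $p=(k+1)(\ell+1)$, and $1-1/p<\rho<1$. Implied constants, including those in exponents, may depend on $k,\ell,b,\rho$ and the fixed accuracy parameters. They never depend on $n$, $D$, $\chi$, or the approximation factor $\kappa$ below. We use the real RAM customary in semialgebraic range searching, which handles roots of polynomials of bounded degree exactly, and we allow Gaussian samples. Each probability refers to a query chosen independently of the preprocessing.

\begin{Def}
A $(\kappa,\sigma,\rho)$ point structure with overheads $s,t\geq D$ stores any $N$ points of $\R^D$ in space $sN^{1+\sigma}$, where $\sigma\geq0$. Given a query point, it returns a stored point in time $tN^\rho$. With probability at least $2/3$, that point is a $\kappa$-approximate nearest neighbor in $\|\cdot\|$. We also require that $\|\cdot\|$ can be evaluated in time $t$.
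\label{Def:Point}
\end{Def}

The following combines the tradeoff of \cite{ALRW} with the reduction from nearest to near neighbors in \cite{HIMo}. The strict inequality absorbs the $o(1)$ term in the query exponent and the small loss in the reduction.

\begin{thm} \textbf{(See \cite{ALRW,HIMo}.)}
Fix $\kappa>1$, $\rho>0$ and $\sigma\geq0$ with $\kappa^2\sqrt\rho+(\kappa^2-1)\sqrt\sigma>\sqrt{2\kappa^2-1}$. For every fixed $\delta>0$, Euclidean $\R^D$ has a $(\kappa,\sigma+\delta,\rho)$ point structure with overheads $O(D)$.
\label{thm:ALRW}
\end{thm}

A \textit{range} is a subset of $\R^p$ defined by a first-order formula over the reals, with arbitrary coefficients, whose size is bounded in terms of $k,\ell,b$. Quantifier elimination \cite{BPR} converts it in $O(1)$ time into a Boolean combination of $O(1)$ polynomial inequalities of degree $O(1)$. One set \textit{crosses} another if it meets it but does not contain it. We need the partition theorem of Matou\v{s}ek and Pat\'akov\'a, together with its algorithmic form.

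\begin{thm} \textbf{(See \cite{MP}.)}
For each $p\geq2$ there is a constant $a$ with the following property. Given $r>1$ and a set of $N$ points in $\R^p$, there are $r_1,\dots,r_p\in[r,r^a]$ and a partition of the set into at most $r^a$ exceptional points and $p$ classes of parts. Each part of class $j$ has at most $N/r_j$ points and lies in a connected cell. The zero set of a polynomial of bounded degree crosses $O(r_j^{1-1/p})$ cells of class $j$, with a constant independent of $r$. For fixed $r$ there are $O(1)$ cells, they are semialgebraic of complexity $O(1)$, and they can be found in expected polynomial time.
\label{thm:MP}
\end{thm}

We will apply this to items carrying \textit{labels} in $\R^p$, and labels may repeat. Call a set of items \textit{balanced} if the multiplicities of its labels differ by a factor of at most $2$. Every set of $N$ items splits into $O(\log 2N)$ balanced sets without separating equal labels.

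\begin{lem}
There is a constant $B$ such that any balanced set of $N$ items with at least two distinct labels can be split into at most $B$ parts as follows. Equal labels stay together, and each part has at most half of the distinct labels. Given a range $\Gamma$, every part can be marked inside, outside, or crossed in $O(1)$ time. Inside parts have all their labels in $\Gamma$, outside parts have none, and
$$\sum_{S'~{\rm crossed}}|S'|^\rho~\leq~N^\rho/4.$$
\label{lem:Partition}
\end{lem}

\begin{lem}
Fix $j$, and let each of $N$ items have $j$ labels. There is a structure of size $O(N\log^j2N)$ storing \emph{canonical sets} of items, with each item in $O(\log^j2N)$ of them, which answers the following query. Given $j$ ranges, it lists disjoint canonical sets $C$ whose union consists of the items with every label in the corresponding range. Both the query time and $\sum_C|C|^\rho$ are $O(N^\rho\log^j2N)$.
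\label{lem:Multilevel}
\end{lem}

\begin{lem}
Let $M$ be an $N\times D$ matrix of independent standard Gaussians, and let $U\subset\R^D$ be a subspace with $\dim U\leq N$.
\begin{enumerate}
\item[(a)] With probability at least $1-N^{3/2}\tau$, we have $|Mu|\geq\tau|u|$ for all $u\in U$.
\item[(b)] With probability at least $1-N\dim U/\Lambda^2$, we have $|Mu|\leq\Lambda|u|$ for all $u\in U$.
\end{enumerate}
\label{lem:Gauss}
\end{lem}

These three lemmas are proven in Appendix~\ref{app:Proofs}.

\subsection{The Goal: Certifying a Witness}
\label{sec:Goal}

A \textit{certificate} is a pair $(i,\nu)$ with $d(P_i,Q)\leq\nu$. Our algorithms only ever produce valid certificates, so repeated trials are combined by keeping the smallest $\nu$. For most of the paper the query includes a radius $R>0$, which is not known during preprocessing. A precision $h\in(0,1]$ is fixed in advance.

\begin{Def}
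A witness is a pair $(i,z)$, with $z\in Q-P_i$, such that
\begin{enumerate}
\item[(a)] the direction spaces of $P_i$ and $Q$ meet only in $0$,
\item[(b)] every point of $\aff(Q-P_i)$ within Euclidean distance $hR$ of $z$ lies in $Q-P_i$, and
\item[(c)] $|z|\leq2\chi R$.
\end{enumerate}
\label{Def:Witness}
\end{Def}

Our goal is to find a certificate with $\nu\leq\kappa(\|z\|+3hR)$ whenever a witness $(i,z)$ exists. The next lemma shows that conditions (a) and (b) can be arranged by passing to faces. A piece counts as one of its own faces.

\begin{lem}
Let $P$ be a $k$-piece containing no line, let $Q$ be an $\ell$-piece, and let $z_0\in Q-P$. There are faces $P'$ of $P$ and $Q'$ of $Q$, and a point $z\in Q'-P'$ with $|z-z_0|\leq(k+\ell)hR$, for which conditions (a) and (b) of Definition~\ref{Def:Witness} hold.
\label{lem:Faces}
\end{lem}
\pf Consider triples $(P',Q',z)$ with $z\in Q'-P'$ and $|z-z_0|\leq(k+\ell-j)hR$, where $j=\dim P'+\dim Q'$. The triple $(P,Q,z_0)$ qualifies. Choose one with $j$ minimal, and write $z=y-x$ with $x\in P'$ and $y\in Q'$.

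Suppose that both direction spaces contain some $u\neq0$. Since $P'$ contains no line, moving $x$ and $y$ together along $u$ or $-u$ eventually brings one of them to a proper face. This leaves $z$ unchanged and lowers $j$, a contradiction. Hence (a) holds, and $(x,y)\mapsto y-x$ is an affine isomorphism from $P'\times Q'$ onto $Q'-P'$.

If (b) failed, the relative boundary of $Q'-P'$ would contain a point within $hR$ of $z$. That point comes from a proper face of $P'\times Q'$, so it again gives a qualifying triple with smaller $j$.\epf

\subsection{Main Results}
\label{sec:Results}

Our first result applies to an arbitrary norm.

\begin{prop}
Fix $k,\ell,b$, $\epsilon\in(0,1)$, and $\rho\in(1-1/p,1)$. Suppose that $(\R^D,\|\cdot\|)$ has a $(\kappa,\sigma,\rho)$ point structure with overheads $s,t$. Then any $k$-pieces $P_1,\dots,P_n$ can be stored in space
$$s\,n^{1+\sigma}(\kappa\chi\log n)^{O(1)}$$
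so that the following holds. Given an $\ell$-piece $Q$, an index $i$ with $d(P_i,Q)\leq(1+\epsilon)\kappa\,d_{\rm opt}$ is found with probability at least $1-2n^{-2}$ in time
$$t\,n^{\rho}(\kappa\chi\log n)^{O(1)}.$$
Apart from building point structures, preprocessing takes expected polynomial time.
\label{MainRes1}
\end{prop}
\pf This is established in Section~\ref{sec:Radius}, using Theorem~\ref{thm:FixedRadius} and Lemma~\ref{lem:Radius}.\epf

Points are pieces, so the converse implication is trivial. Thus, above the threshold $1-1/p$, pieces and points admit the same exponents, up to an arbitrarily small change in the approximation factor. A point structure with a query exponent below the threshold also qualifies for every $\rho$ above it. When $k=0$ or $\ell=0$, going below the threshold in near-linear space would improve the published bounds for point--hyperplane incidence in $\R^p$. We do not prove that this is impossible.

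For $k=0$ and $\sigma=0$, the query exponent in Equation~\ref{equ:MNSS} is replaced by the strictly smaller $\max\{\rho,\ell/(\ell+1)\}+\delta$. The saving of space in Equation~\ref{equ:MNSS} for $\sigma>0$ can also be kept. Cut the point structure into groups of size $N^{\theta}$, where $\theta=\ell/(\ell+1-\rho)$. Its exponents become $\theta\sigma$ and $1-\theta(1-\rho)\leq\theta$, and Proposition~\ref{MainRes1} applies to the result. Next, we state the Euclidean consequence.

\begin{prop}
Fix $k,\ell,b$, $c>1$, $\delta>0$, $\sigma\geq0$, and $\rho\in(1-1/p,1)$ with
$$c^2\sqrt\rho+(c^2-1)\sqrt\sigma~>~\sqrt{2c^2-1}.$$
Then $c$-approximate nearest neighbor queries by $\ell$-pieces, among $n$ $k$-pieces in Euclidean $\R^D$, can be answered with probability at least $1-1/n$ in time $O(D\log n+n^\rho)$ and space $O(D\log n+n^{1+\sigma+\delta})$. The query is used only through $O(\log n)$ linear measurements. In particular, $\sigma=0$ is allowed whenever
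$$\rho~>~\max\left\{\frac{2c^2-1}{c^4},~1-\frac{1}{(k+1)(\ell+1)}\right\}.$$
\label{MainRes2}
\end{prop}
\pf Choose $\kappa<c$ and $\rho'\in(1-1/p,\rho)$ which still satisfy the strict inequality, and choose $\epsilon\in(0,1)$ with $\kappa(1+\epsilon)^2/(1-\epsilon)\leq c$. Let $M$ be a standard Gaussian $m\times D$ matrix divided by $\sqrt m$. On a fixed $j$-dimensional subspace, all singular values of $M$ lie within $(\sqrt j+u)/\sqrt m$ of $1$, except with probability $2e^{-u^2/2}$ \cite{DS}. Each $\spn(Q-P_i)$ has dimension at most $k+\ell+1$. Hence, for a suitable $m=O(\log n)$, with probability at least $1-n^{-2}$ the matrix $M$ preserves all lengths in these $n$ subspaces to within $1\pm\epsilon$. Now apply Proposition~\ref{MainRes1} to the pieces $MP_i\subset\R^m$ and the query $MQ$. Use $\chi=1$ and the $(\kappa,\sigma+\delta/2,\rho')$ point structure from Theorem~\ref{thm:ALRW}.\epf

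\subsection{The Measurement Matrices}
\label{sec:Matrices}

From here through Section~\ref{sec:Tree} we treat a single group of faces. There are at most $n$ data pieces, all of dimension exactly $k$, and the query has dimension exactly $\ell$. The number $p$ keeps its original value, so $(k+1)(\ell+1)\leq p$. Let $A_i=\aff P_i$. We assume that the multiplicities of the distinct flats $A_i$ differ by a factor of at most $2$.

Consider an affine map from $A_i$ to $\R^{k+\ell+1}$ whose first $k$ coordinates are injective on $A_i$. Its image is the graph of an affine map $\R^k\to\R^{\ell+1}$. We call the $(k+1)(\ell+1)$ coefficients of the latter map, padded with zeros to length $p$, the \textit{label} of the image.

With $B$ as in Lemma~\ref{lem:Partition}, fix the constants
$$\varphi=(4B)^{-1/\rho},\qquad m=\left\lceil\frac{2(\ell+1)}{\varphi}\right\rceil,\qquad\tau=\frac{\varphi}{2(k+\ell+1)^{3/2}},\qquad q=(m+1)(k+1),\qquad\lambda_0=2(\ell+1).$$
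Also set $\Lambda=\sqrt{20(k+\ell+1)\log_2n}$ and $\lambda=\lambda_0\Lambda/\tau$.

We build a tree whose nodes are sets $S$ of indices, with all indices at the root. Each node draws the following, independently and afresh:
\begin{itemize}
\item $m$ independent uniform samples from $S$, whose pieces have linear span $W$;
\item standard Gaussian matrices $M_0$, $M_1$ and $M_2$, with $k+\ell+1$, $k+\ell$ and $q$ rows respectively.
\end{itemize}
The node is a leaf if all of its flats $A_i$ coincide. Otherwise we give each $i\in S$ the label of $M_0A_i$, and the children of $S$ are the parts from Lemma~\ref{lem:Partition}. Almost surely these labels exist and distinct flats get distinct labels, by Lemma~\ref{lem:Gauss}(a) with $\tau\to0$. Thus every node is balanced, and the depth is at most $\log_2n$.

For $i\in S$ let $H_i=\spn(W\cup P_i)$, so that $\dim H_i\leq q$. We say that $i$ is \textit{$\lambda$-covered} at $S$ if
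$$\dist(y,W)~\leq~\lambda\,\dist(y,A_i)\qquad\textrm{for all }y\in Q.$$
At a leaf $A_i\subset W$, so every index there is $\lambda$-covered.

Fix a witness $(i,z)$ and a node $S$ containing $i$. We will use two sets of assumptions. The constant $K\geq1$ is chosen, by Lemma~\ref{lem:Gauss}, so that the second set holds with probability at least $19/20$.

\begin{enumerate}
\item \textbf{Assumption Set 1: Used When $i$ Is Not $\lambda$-Covered.} Fix $y\in Q$ and $x\in A_i$ with $\lambda|y-x|<\dist(y,W)$, chosen without reference to $M_0$. We assume that $|M_0(y-x)|\leq\Lambda|y-x|$.
\item \textbf{Assumption Set 2: Used When $i$ Is $\lambda$-Covered.}
\begin{enumerate}
\item $|M_1u|\geq|u|/K$ for all $u$ in the direction space of $Q-P_i$.
\item $|M_1z|\leq K|z|$.
\item $|u|/K\leq|M_2u|\leq K|u|$ for all $u\in H_i$.
\end{enumerate}
\end{enumerate}

Both sets concern a single index. We never need the matrices to be well conditioned for all of the pieces at once, which is why a constant number of rows suffices.

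\section{The Search Algorithm}
\label{sec:Alg}

Fix a node $S$. Let $\Pi$ be the orthogonal projection onto $W$, and let $E=(I-\Pi)\spn Q$, so that $\dim E\leq\ell+1$. Set $\eta=h/(1+K\sqrt q)$. Using cubic grids, choose
\begin{itemize}
\item an $(h/K)$-cover $\mathcal N_1$ of the ball of radius $2K\chi$ in $\R^{k+\ell}$,
\item an $\eta$-cover $\mathcal N_2$ of the ball of radius $6K\lambda\chi$ in $\R^q$, and
\item an $\eta$-cover $\mathcal N_3$ of the ball of radius $3\lambda\chi$ in $E$.
\end{itemize}
The balls are Euclidean and centered at $0$. Each cover has $(\chi\log n/h)^{O(1)}$ elements, and only $\mathcal N_3$ depends on the query.

Call $i\in S$ \textit{retained} if $|M_2u|\geq|u|/K$ for all $u\in H_i$. For each retained $i$ and each $g\in\mathcal N_2$, preprocessing solves the least squares problem
\begin{equation}
v_{i,g}~=~\argmin_{v\in H_i}|M_2v-g|.
\label{equ:LS}
\end{equation}

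A \textit{guess} is a triple $(w,g,\gamma)\in\mathcal N_1\times\mathcal N_2\times\mathcal N_3$. If the equation
\begin{equation}
M_1(y-x)=Rw,\qquad x\in A_i,\quad y\in\aff Q
\label{equ:Cross}
\end{equation}
has exactly one solution, we call it the \textit{crossing pair} of $i$. We then put
\begin{equation}
u=\frac{y-\Pi y}{R}\in E,\qquad v=\frac{x-\Pi y}{R}\in H_i,\qquad\textrm{so that}\quad\frac{y-x}{R}=u-v.
\label{equ:Split}
\end{equation}
A retained index \textit{passes} the guess if it has a crossing pair which satisfies the following $1+b+q$ tests:
\begin{enumerate}
\item[(T1)] $y\in Q$ and $|u-\gamma|\leq\eta$;
\item[(T2)] for each $j\leq b$, the point $x$ satisfies the $j$th inequality defining $P_i$ in $A_i$;
\item[(T3)] for each $j\leq q$, we have $|(M_2v-g)_j|\leq\eta$.
\end{enumerate}
Section~\ref{sec:Implement} shows that Lemma~\ref{lem:Multilevel} lists the passing indices as a union of canonical sets. For every canonical set $C$ and every $g\in\mathcal N_2$ we store $\{v_{i,g}~|~i\in C\}$ in a point structure, built with independent coins.

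Finally, let $\Gamma$ be the set of labels of those $k$-flats $F\subset\R^{k+\ell+1}$ for which
\begin{equation}
\dist(M_0y,F)~<~\frac{\tau}{\lambda_0}\,\dist(y,W)\qquad\textrm{for some }y\in Q.
\label{equ:Gamma}
\end{equation}
A query runs Algorithm~\ref{alg:Search} at the root and keeps the recorded pair with the smallest second entry.

\begin{algorithm}[tb]
\caption{\textsc{Search}$(S,Q,R)$}\label{alg:Search}
\begin{algorithmic}[1]
\FOR{each guess $(w,g,\gamma)$ at $S$}
\STATE List the indices which pass the guess as a union of canonical sets
\FOR{each listed set $C$}
\STATE Query the point structure for $(C,g)$ with $\gamma$, obtaining $v_{i,g}$
\STATE Record $\big(i,~R(\|\gamma-v_{i,g}\|+h)\big)$
\ENDFOR
\ENDFOR
\STATE Run \textsc{Search}$(S',Q,R)$ for each child $S'$ of $S$ marked inside or crossed for $\Gamma$
\end{algorithmic}
\end{algorithm}

The first lemma shows that the pairs recorded in line 5 are always valid.

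\begin{lem}
If $i$ passes the guess $(w,g,\gamma)$, then its crossing pair lies in $P_i\times Q$ and satisfies
$$\left\|\frac{y-x}{R}-(\gamma-v_{i,g})\right\|~\leq~h.$$
In particular, $\big(i,R(\|\gamma-v_{i,g}\|+h)\big)$ is a certificate.
\label{lem:Sound}
\end{lem}
\pf Tests (T1) and (T2) put the pair in $P_i\times Q$. By Equation~\ref{equ:LS}, $M_2v_{i,g}$ is the orthogonal projection of $g$ onto $M_2H_i$. Since $v\in H_i$, the tests (T3) give
$$|M_2(v-v_{i,g})|~\leq~|M_2v-g|~\leq~\sqrt q\,\eta.$$
The index $i$ is retained, so $|v-v_{i,g}|\leq K\sqrt q\,\eta$. By Equation~\ref{equ:Split} and (T1), the vector in the statement has Euclidean norm at most $\eta+K\sqrt q\,\eta=h$. Finally, $\|\cdot\|\leq|\cdot|$.\epf

Next, we show that a covered witness passes some guess.

\begin{lem}
Let $(i,z)$ be a witness with $i\in S$. Suppose that $i$ is $\lambda$-covered at $S$ and that Assumption Set 2 holds. Then $i$ passes a guess $(w,g,\gamma)$ for which
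$$R\,\|\gamma-v_{i,g}\|~\leq~\|z\|+2hR.$$
\label{lem:Complete}
\end{lem}
\pf Let $U$ be the direction space of $Q-P_i$. By Definition~\ref{Def:Witness}(a), $U$ is the direct sum of the direction spaces of $P_i$ and $Q$, and it has dimension $k+\ell$. Assumption 2(a) makes $M_1$ an isomorphism from $U$ onto $\R^{k+\ell}$. Hence Equation~\ref{equ:Cross} has exactly one solution for every $w$.

Assumption 2(b) gives $|M_1z|\leq2K\chi R$. So there is a $w\in\mathcal N_1$ with $|Rw-M_1z|\leq hR/K$. Let $(x,y)$ be the corresponding crossing pair. Then $(y-x)-z\in U$, and Assumption 2(a) gives
\begin{equation}
|(y-x)-z|~\leq~hR.
\label{equ:Near}
\end{equation}
Definition~\ref{Def:Witness}(b) now puts $y-x$ in $Q-P_i$. By uniqueness, $x\in P_i$ and $y\in Q$.

We have $|y-x|\leq3\chi R$. Since $i$ is $\lambda$-covered,
$$|u|=\frac{\dist(y,W)}{R}\leq\frac{\lambda|y-x|}{R}\leq3\lambda\chi,\qquad|v|\leq|u|+3\chi\leq6\lambda\chi.$$
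By Assumption 2(c), $i$ is retained and $|M_2v|\leq6K\lambda\chi$. We can therefore choose $\gamma\in\mathcal N_3$ within $\eta$ of $u$, and $g\in\mathcal N_2$ within $\eta$ of $M_2v$. The index $i$ passes this guess. The stated bound follows from Lemma~\ref{lem:Sound} and Equation~\ref{equ:Near}.\epf

It remains to see that line 8 brings the search to a node where the witness is covered.

\begin{thm}
Let $(i,z)$ be a witness. Let $S^*$ be the first node containing $i$, counting from the root, at which $i$ is $\lambda$-covered. Suppose that Assumption Set 1 holds at all ancestors of $S^*$ and that Assumption Set 2 holds at $S^*$. Then, with probability at least $2/3$ over the coins of the point structures, Algorithm~\ref{alg:Search} records a certificate with $\nu\leq\kappa(\|z\|+3hR)$.
\label{thm:Correct}
\end{thm}
\pf The node $S^*$ exists because $i$ is covered at its leaf. At an ancestor of $S^*$, the points in Assumption Set 1 satisfy
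$$\dist(M_0y,M_0A_i)~\leq~\Lambda|y-x|~<~\frac{\Lambda}{\lambda}\dist(y,W)~=~\frac{\tau}{\lambda_0}\dist(y,W).$$
Thus the label of $i$ lies in $\Gamma$, and the child containing $i$ is not marked outside. The search therefore reaches $S^*$.

Take the guess from Lemma~\ref{lem:Complete}, and the listed canonical set $C$ which contains $i$. Neither depends on the coins of the point structures. With probability at least $2/3$, line 4 returns a point $v_{i',g}$ with $\|\gamma-v_{i',g}\|\leq\kappa\|\gamma-v_{i,g}\|$. The recorded value is then at most $\kappa(\|z\|+2hR)+hR$.\epf

\subsection{Implementation of Algorithm~\ref{alg:Search}}
\label{sec:Implement}

We now check that lines 2 and 8 are range queries in $\R^p$. Parametrize $\aff Q$ affinely by $\beta\in\R^\ell$, writing its points as $y(\beta)$. The vectors $M_0y(\beta)$, $M_1y(\beta)$ and $M_2\Pi y(\beta)$ are affine in $\beta$. The functions $\dist(y(\beta),W)^2$ and $|u-\gamma|^2$ are quadratic in $\beta$. All of their coefficients can be computed in $O(D)$ time. Equation~\ref{equ:Gamma} therefore defines a range.

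Each test in line 2 involves $x$ only through $M_1x$ and one affine function $\psi_i(x)$, which is fixed during preprocessing. For (T1) take $\psi_i=0$. For the $j$th test in (T2), write the $j$th inequality of $P_i$ as $\psi_i\geq0$, padding with trivial inequalities if necessary. For the $j$th test in (T3), take $\psi_i(x)=(M_2x)_j$. For each test, give $i$ the label of the flat
$$\left\{\big(M_1x,\psi_i(x)\big)~\big|~x\in A_i\right\}~\subset~\R^{k+\ell+1}.$$
Almost surely the first $k$ coordinates $\alpha$ of $M_1x$ parametrize $A_i$. In terms of the label, Equation~\ref{equ:Cross} is then a system of $k+\ell$ linear equations in $(\alpha,\beta)$. The test says that this system has a unique solution, and that the solution satisfies a bounded number of polynomial inequalities. This is a range whose formula has size bounded in terms of $k,\ell,b$.

All of the tests refer to the same crossing pair, because that pair is unique. Hence Lemma~\ref{lem:Multilevel}, with $1+b+q$ labels per retained index, implements line 2. Multiplying by the sizes of the covers, we find that a node with $N$ indices uses
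\begin{equation}
\textrm{space }~s\,N^{1+\sigma}(\chi\log n/h)^{O(1)}\qquad\textrm{and time }~\Phi N^\rho,\quad\textrm{where }\Phi=t\,(\chi\log n/h)^{O(1)}.
\label{equ:NodeCost}
\end{equation}
These bounds exclude the descendants of the node.

\section{Upper Bounds on the Failure Probability, Space, and Query Time}
\label{sec:Bounds}

The main task in this section is to show that line 8 of Algorithm~\ref{alg:Search} enters few children. We begin with two lemmas. The first says that a few of the flats span a subspace which covers all of the others.

\begin{lem}
Let $Q$ be an $\ell$-piece and let $F_1,\dots,F_r$ be flats in $\R^D$. There is a set $J$ of at most $\ell+1$ indices such that $W_J=\spn\bigcup_{j\in J}F_j$ satisfies
$$\dist(y,W_J)~\leq~2(\ell+1)\,\dist(y,F_i)\qquad\textrm{for all }y\in Q\textrm{ and all }i\leq r.$$
\label{lem:Span}
\end{lem}
\pf Let $L=\dim\spn Q\leq\ell+1$. The claim is trivial if $L=0$. For $\vartheta>0$, consider the set
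$$X_\vartheta=\left\{\frac{y}{\dist(y,F_i)+\vartheta(1+|y|)}~\Big|~y\in Q,~i\leq r\right\}.$$
It is bounded and it spans $\spn Q$. Choose $u_1,\dots,u_L\in X_\vartheta$ whose determinant in $\spn Q$ is, in absolute value, at least half of the supremum. By Cramer's rule, every element of $X_\vartheta$ is a combination of the $u_a$ with coefficients in $[-2,2]$.

Each $u_a$ arises from some index $j_a$, and it lies within distance $1$ of the linear span of $F_{j_a}$. With $J=\{j_1,\dots,j_L\}$ we get
$$\dist(y,W_J)~\leq~2L\big(\dist(y,F_i)+\vartheta(1+|y|)\big)$$
for all $y\in Q$ and $i\leq r$. There are finitely many possible sets $J$, so one of them occurs along a sequence $\vartheta\to0$.\epf

\begin{lem}
Condition on the index set $S$ of a node which is not a leaf. Let $Z$ be the number of $i\in S$ whose label lies in $\Gamma$. Then $\mathbb E Z\leq\varphi|S|$.
\label{lem:Few}
\end{lem}
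\pf Draw one more uniform index $i\in S$, and apply Lemma~\ref{lem:Span} to the flats of all $m+1$ draws. Every draw outside of $J$ is $\lambda_0$-covered by the span of the other $m$. The draws are exchangeable, so $i$ fails to be $\lambda_0$-covered at $S$ with probability at most $(\ell+1)/(m+1)\leq\varphi/2$.

The subspace $\spn(Q-A_i)$ has dimension at most $k+\ell+1$. By Lemma~\ref{lem:Gauss}(a), we have $|M_0u|\geq\tau|u|$ on this subspace except with probability $\varphi/2$. If neither failure occurs, then every $y\in Q$ has
$$\dist(M_0y,M_0A_i)~\geq~\tau\dist(y,A_i)~\geq~\frac{\tau}{\lambda_0}\dist(y,W).$$
In that case the label of $i$ is not in $\Gamma$.\epf

\subsection{Bounds for One Tree}
\label{sec:Tree}

\begin{thm}
The tree of Section~\ref{sec:Matrices} uses space $s\,n^{1+\sigma}(\chi\log n/h)^{O(1)}$. Stop Algorithm~\ref{alg:Search} after time $20\Phi n^\rho$. If $(i,z)$ is a witness, then with probability at least $1/2$ it records a certificate with $\nu\leq\kappa(\|z\|+3hR)$.
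\label{thm:Tree}
\end{thm}
\pf The nodes at each depth are disjoint and there are $O(\log n)$ depths. So Equation~\ref{equ:NodeCost} gives the space bound.

Consider a node with $N$ indices. Each child marked inside has at most $Z$ indices. Lemmas~\ref{lem:Partition} and~\ref{lem:Few}, together with Jensen's inequality, show that the children $S'$ entered in line 8 satisfy
$$\mathbb E\sum_{S'}|S'|^\rho~\leq~\frac{N^\rho}{4}+B\,\mathbb E Z^\rho~\leq~\frac{N^\rho}{4}+B(\varphi N)^\rho~=~\frac{N^\rho}{2}.$$
The subtree of each child uses fresh randomness. By induction on $N$, the expected time of a search started at the node is at most $\Phi N^\rho+2\Phi\cdot N^\rho/2=2\Phi N^\rho$. The time limit is therefore exceeded with probability at most $1/10$.

Now follow the nodes containing $i$. At each ancestor of $S^*$, condition on the earlier nodes and on the sample. Lemma~\ref{lem:Gauss}(b) shows that Assumption Set 1 then fails with probability at most $(k+\ell+1)/\Lambda^2=1/(20\log_2n)$. Hence it holds at all ancestors with probability at least $19/20$. The matrices $M_1$ and $M_2$ play no part in forming the tree or in determining $S^*$. So, conditionally, Assumption Set 2 holds at $S^*$ with probability at least $19/20$. By Theorem~\ref{thm:Correct}, the success probability is at least $(19/20)^2\cdot(2/3)-1/10>1/2$.\epf

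\subsection{Bounds for a Given Radius}
\label{sec:Fixed}

We now return to arbitrary $k$-pieces and $\ell$-pieces.

\begin{thm}
Let $\zeta\in(0,1]$. Any set of at most $n$ $k$-pieces can be stored in space $s\,n^{1+\sigma}(\chi\log n/\zeta)^{O(1)}$ so that a query $(Q,R)$ takes time $t\,n^\rho(\chi\log n/\zeta)^{O(1)}$. The output is a certificate or nothing. If $d_{\rm opt}\leq R$, then with probability at least $1-n^{-4}$ it is a certificate with
$$\nu~\leq~\kappa\,(d_{\rm opt}+\zeta R).$$
\label{thm:FixedRadius}
\end{thm}
\pf Choose coordinates in the affine hull of each data piece, and cut the piece along the coordinate hyperplanes. The resulting parts contain no lines. List all of their faces. This gives $O(n)$ pieces, each described by a bounded number of inequalities. We enlarge $b$ accordingly.

Group these faces by their dimension, and then into $O(\log n)$ classes by the multiplicity of their affine hulls. Set $h=\zeta/(k+\ell+3)$. For every group and every query dimension $\ell'\leq\ell$, build $O(\log n)$ independent trees. To answer a query, run each of the $O(1)$ faces of $Q$ through all trees of the matching dimension. A certificate for a pair of faces is also a certificate for the original pieces. Return the best one.

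Suppose that $d_{\rm opt}\leq R$. Let $z_0$ be a difference vector with $\|z_0\|=d_{\rm opt}$, so that $|z_0|\leq\chi R$. Lemma~\ref{lem:Faces} gives a pair of faces and a vector $z$ with
$$\|z\|\leq d_{\rm opt}+(k+\ell)hR\qquad\textrm{and}\qquad|z|\leq\chi R+R\leq2\chi R.$$
This is a witness, and it does not depend on the random choices. By Theorem~\ref{thm:Tree}, each of the trees for its group independently returns $\nu\leq\kappa(d_{\rm opt}+\zeta R)$ with probability at least $1/2$.\epf

\subsection{Choosing the Radius}
\label{sec:Radius}

The distances in our problem may have arbitrarily large ratios, so we find the radius by sampling. Order the pieces uniformly at random. For $0\leq j\leq\lceil\log_2n\rceil$, let $S_j$ consist of the first $\min\{2^j,n\}$ of them. Store each $S_j$ as in Theorem~\ref{thm:FixedRadius}, with
$$\zeta=\frac{\epsilon}{4\kappa\chi}.$$
Let $e_i$ be the Euclidean distance between $P_i$ and $Q$. It is the square root of the value of a convex quadratic program of constant size, and it can be computed in $O(D)$ time. Note that $e_i/\chi\leq d(P_i,Q)\leq e_i$.

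\begin{algorithm}[tb]
\caption{\textsc{Nearest}$(Q)$}\label{alg:Nearest}
\begin{algorithmic}[1]
\STATE $i\longleftarrow$ the index in $S_0$
\FOR{$j=1,\dots,\lceil\log_2n\rceil$}
\STATE $R\longleftarrow e_i$. If $R=0$, output $i$ and stop
\STATE $(i',\nu)\longleftarrow$ the answer to $(Q,R)$ from the structure for $S_j$. Fail if there is none
\STATE If $e_{i'}\leq R/2$, set $i\longleftarrow i'$ and return to line 3
\ENDFOR
\STATE Output $i'$
\end{algorithmic}
\end{algorithm}

\begin{lem}
With probability at least $1-2n^{-2}$, Algorithm~\ref{alg:Nearest} executes line 4 only $O(\log n\cdot\log(\kappa\chi n))$ times and outputs a $(1+\epsilon)\kappa$-approximate nearest piece.
\label{lem:Radius}
\end{lem}
\pf Let $d_j=\min_{i\in S_j}d(P_i,Q)$. In stage $j$ the current index lies in $S_j$, so $d_j\leq R$. The radius is always one of $e_1,\dots,e_n$. There are thus at most $n^2$ possible calls in line 4, all determined by $Q$ and the ordering. With probability at least $1-n^{-2}$, every one of them returns $\nu\leq\kappa(d_j+\zeta R)$. Assume that this happens.

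An output in line 3 is optimal. Otherwise, stage $j$ ends with
$$R/2~<~e_{i'}~\leq~\chi\nu~\leq~\kappa\chi d_j+R/4.$$
Hence $R<4\kappa\chi d_j$, and so $\nu\leq(1+\epsilon)\kappa d_j$. For the last stage this is the required approximation.

It remains to count the calls. Let $e^*$ be the minimum of $e_i$ over $S_{j-1}$. Stage $j$ begins with $R\leq4\kappa\chi d_{j-1}\leq4\kappa\chi e^*$, and every repetition at least halves $R$. After $O(\log2\kappa\chi)$ repetitions, each further one moves to a new index $i\in S_j$ with $e_i<e^*$.

There can be $r$ such indices only if the $r$ pieces of $S_j$ with smallest $e_i$ all lie outside $S_{j-1}$, where ties are broken by index. Given $S_j$, the set $S_{j-1}$ is a uniformly random subset of at least half its size. So this event has probability at most $2^{-r}$. Take $r=\lceil3\log_2n\rceil$ and sum over $j$.\epf

We stop Algorithm~\ref{alg:Nearest} if it exceeds this number of calls. Theorem~\ref{thm:FixedRadius} then gives the space and time bounds in Proposition~\ref{MainRes1}, and Lemma~\ref{lem:Radius} gives its approximation guarantee. Preprocessing consists of the partitions from Theorem~\ref{thm:MP}, linear algebra in subspaces of constant dimension, and the construction of point structures. This completes the proof of Proposition~\ref{MainRes1}.

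\section{Conclusion}

We have shown that approximate search among low-dimensional polyhedra has the same exponents as search among points, for all query exponents above $1-1/((k+1)(\ell+1))$. The reduction recovers short vectors in low-dimensional subspaces from a constant number of random measurements, and it checks those measurements by range searching. For example, a triangulated $k$-dimensional surface with $n$ simplices in Euclidean space can be stored in near-linear space so that an approximately nearest simplex to a point is found from $O(\log n)$ measurements of that point. For a large enough constant approximation factor, the search takes time $O(n^{k/(k+1)+\delta})$.

The constants and the powers of $\log n$ in our bounds are large. They grow as $\rho$ approaches the threshold, and the method has not been implemented. When $k$ and $\ell$ are both positive we do not claim that the threshold is the best possible, and it would be interesting to know whether it can be lowered.

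\appendix

\section{Proofs of Lemmas~\ref{lem:Partition}, \ref{lem:Multilevel} and~\ref{lem:Gauss}}
\label{app:Proofs}

\noindent\textit{Proof of Lemma~\ref{lem:Partition}:} Apply Theorem~\ref{thm:MP} to the distinct labels, with a constant $r\geq2$. Make each exceptional label a part of its own, and test it against $\Gamma$ directly. Mark any other part as crossed if its cell is crossed by the zero set of one of the polynomials defining $\Gamma$. On each remaining cell these polynomials have constant sign, because the cell is connected. Such a cell lies entirely inside or entirely outside $\Gamma$, and one label decides which. All of this takes $O(1)$ time.

By balance, a part of class $j$ has at most $2N/r_j$ items. Hence
$$\sum_{S'~{\rm crossed}}|S'|^\rho~\leq~\sum_{j=1}^pO\big(r_j^{1-1/p}\big)\left(\frac{2N}{r_j}\right)^\rho~=~O\big(r^{1-1/p-\rho}\big)\,N^\rho,$$
where the implied constants do not depend on $r$. Since $\rho>1-1/p$, this is at most $N^\rho/4$ for a large enough constant $r$.\epf

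\noindent\textit{Proof of Lemma~\ref{lem:Multilevel}:} First let $j=1$. Split the items into $O(\log2N)$ balanced sets. Apply Lemma~\ref{lem:Partition} recursively to each, stopping when a single label remains. The nodes of the resulting trees are the canonical sets, and each item lies in $O(\log2N)$ of them.

A query lists the inside children of a node and recurses into the crossed ones. A root with a single label is tested directly. Charge each step of the query its running time, and charge each listed set $C$ the amount $|C|^\rho$. A node with $N'$ items is charged $O(N'^\rho)$, apart from its crossed children. The sizes of those children have $\rho$th powers summing to at most $N'^\rho/4$. By induction, the total charge in one tree is $O(N^\rho)$. Summing over the trees proves the case $j=1$.

For larger $j$, build this structure for the next label on every canonical set of the previous one. Each additional label multiplies all of the bounds by $O(\log2N)$.\epf

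\noindent\textit{Proof of Lemma~\ref{lem:Gauss}:} In an orthonormal basis of $U$, the restriction of $M$ is a standard Gaussian matrix with at most $N$ columns. The distance from one column to the span of the others is at least its absolute inner product with a unit vector orthogonal to them. That inner product is a standard Gaussian, so the distance is below $\sqrt N\tau$ with probability at most $\sqrt N\tau$. If this happens for no column, then every coefficient vector $u$ has
$$|Mu|~\geq~\sqrt N\tau\max_a|u_a|~\geq~\tau|u|.$$
A union bound gives (a). For (b), apply Markov's inequality to the squared Frobenius norm of the restriction, whose mean is $N\dim U$.\epf

\begin{thebibliography}{99}

\bibitem{AM} A.~Abdelkader and D.~M. Mount. Approximate nearest-neighbor search for line segments. In \textit{Proc. SoCG}, 2021. arXiv:2103.16071.

\bibitem{AAEKS} P.~K. Agarwal, B.~Aronov, E.~Ezra, M.~J. Katz, and M.~Sharir. Intersection queries for flat semi-algebraic objects in three dimensions and related problems. In \textit{Proc. SoCG}, 2022.

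\bibitem{ARS} P.~K. Agarwal, N.~Rubin, and M.~Sharir. Approximate nearest neighbor search amid higher-dimensional flats. In \textit{Proc. ESA}, 2017.

\bibitem{AIKN} A.~Andoni, P.~Indyk, R.~Krauthgamer, and H.~L. Nguyen. Approximate line nearest neighbor in high dimensions. In \textit{Proc. SODA}, 2009.

\bibitem{ALRW} A.~Andoni, T.~Laarhoven, I.~Razenshteyn, and E.~Waingarten. Optimal hashing-based time-space trade-offs for approximate near neighbors. In \textit{Proc. SODA}, 2017.

\bibitem{AK} B.~Awerbuch and R.~Kleinberg. Adaptive routing with end-to-end feedback: distributed learning and geometric approaches. In \textit{Proc. STOC}, 2004.

\bibitem{BHZ} R.~Basri, T.~Hassner, and L.~Zelnik-Manor. Approximate nearest subspace search. \textit{IEEE Trans. Pattern Anal. Mach. Intell.}, 33, 2011.

\bibitem{BPR} S.~Basu, R.~Pollack, and M.-F. Roy. \textit{Algorithms in Real Algebraic Geometry}. Springer, second edition, 2006.

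\bibitem{Chan} T.~M. Chan. Optimal partition trees. \textit{Discrete Comput. Geom.}, 47, 2012.

\bibitem{Cla} K.~L. Clarkson. Las Vegas algorithms for linear and integer programming when the dimension is small. \textit{J. ACM}, 42, 1995.

\bibitem{DS} K.~R. Davidson and S.~J. Szarek. Local operator theory, random matrices and Banach spaces. In \textit{Handbook of the Geometry of Banach Spaces}, Vol.~I, 2001.

\bibitem{GW} B.~G\"artner and E.~Welzl. A simple sampling lemma: analysis and applications in geometric optimization. \textit{Discrete Comput. Geom.}, 25, 2001.

\bibitem{HIMa} S.~Har-Peled, P.~Indyk, and S.~Mahabadi. Approximate sparse linear regression. In \textit{Proc. ICALP}, 2018. arXiv:1609.08739.

\bibitem{HIMo} S.~Har-Peled, P.~Indyk, and R.~Motwani. Approximate nearest neighbor: towards removing the curse of dimensionality. \textit{Theory Comput.}, 8, 2012.

\bibitem{IM} M.~A. Iwen and M.~Maggioni. Approximation of points on low-dimensional manifolds via random linear projections. arXiv:1204.3337, 2012.

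\bibitem{Magen} A.~Magen. Dimensionality reductions in $\ell_2$ that preserve volumes and distance to affine spaces. \textit{Discrete Comput. Geom.}, 38, 2007.

\bibitem{Mah} S.~Mahabadi. Approximate nearest line search in high dimensions. In \textit{Proc. SODA}, 2015.

\bibitem{Mat} J.~Matou\v{s}ek. Efficient partition trees. \textit{Discrete Comput. Geom.}, 8, 1992.

\bibitem{MP} J.~Matou\v{s}ek and Z.~Pat\'akov\'a. Multilevel polynomial partitions and simplified range searching. \textit{Discrete Comput. Geom.}, 54, 2015.

\bibitem{MNSS} W.~Mulzer, H.~L. Nguyen, P.~Seiferth, and Y.~Stein. Approximate $k$-flat nearest neighbor search. In \textit{Proc. STOC}, 2015. arXiv:1411.1519.

\bibitem{SLD} P.~Simard, Y.~LeCun, and J.~Denker. Efficient pattern recognition using a new transformation distance. In \textit{Advances in Neural Information Processing Systems 5}, 1993.

\end{thebibliography}

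\end{document}
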